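# Must Error Mitigation Pay for Every Noise Location in a Circuit?

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise flattens the cost landscapes of Variational Quantum Algorithms (VQAs), and Error Mitigation (EM) needs a number of circuit runs exponential in the depth $L$ to undo this. General-purpose protocols pay much more, namely an overhead exponential in the volume $nL$ of an $n$-qubit circuit. Lower bounds of that size have been confined to special circuits, globally random layers, or unbiased estimators. Here we prove one for every circuit and every non-unitary single-qubit noise channel $\mathcal N$. Let $r<\kappa=-\frac14\ln|\det\mathcal N|$. For all but an exponentially small fraction of Pauli observables, finding even the sign of the cost of an unknown input takes $e^{rnL-o(n)}$ runs. The protocol may be biased, nonlinear and adaptive, and it may couple $o(n)$ noiseless qubits to the circuit while it runs. For unital noise the standard protocols pay twice this exponent, and $2\kappa$ is exact on highly mixed inputs. We then treat single-qubit observables in random circuits on a $D$-dimensional lattice, where the sample complexity is $\exp[\Theta(L\min(L^D,n))]$. Finally, we show that deep random Clifford circuits concentrate the costs of all inputs at the rate $e^{-\kappa nL}$, and that no circuit does so faster.

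## 1 Introduction

Variational Quantum Algorithms (VQAs) train a parameterized circuit by comparing values of a cost function. On noisy hardware these values move exponentially close to each other as the circuit gets deeper, an effect known as a noise-induced barren plateau [2]. Error Mitigation (EM) [3,4] tries to recover the noise-free values by combining many noisy runs. Its usefulness for training depends on how many runs it needs.

Wang, Czarnik, Arrasmith, Cerezo, Cincio and Coles [1] showed that a broad class of EM protocols needs resources exponential in the depth $L$. Their exponent does not grow with the number of qubits $n$. In contrast, the overhead of Probabilistic Error Cancellation is exponential in the number $nL$ of noise locations. At linear depth this is the difference between $e^{\Omega(n)}$ and $e^{\Theta(n^2)}$.

Later work closed this gap for particular circuit families [7,8]. The arguments there rely on circuits built to be fragile, or on an independent global scrambler in every layer. Whether the volume scaling is generic, for all protocols, was listed as an open question in Ref. [9]. The question cannot be settled by cost concentration alone, because the outputs of circuits with Haar-random gates approach the maximally mixed state only as $e^{-O(L)}$ on average [14].

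In this work we settle it for protocols that treat the input state as unknown. We count the directions in operator space that survive the noise. For any choice of gates, only an exponentially small fraction of directions is damped much more slowly than $e^{-\kappa nL}$. An observable with little weight on these directions cannot be estimated cheaply.

First, we use this count to bound the sample complexity of every circuit, for arbitrary single-qubit noise, and we give a matching estimator. The bound allows clean qubits in the middle of the circuit, a resource that lies outside the framework of Ref. [1]. Second, we specialize to random lattice circuits. There we obtain the sample complexity of a local observable at every depth, up to a constant in the exponent. We also find the fastest possible rate of cost concentration.

Section 2 sets up the problem and reviews earlier bounds. Section 3 states our results, and Section 4 discusses their scope. All proofs are in the appendices.

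## 2 Framework

### 2.1 Variational Quantum Algorithms

Let $d=2^n$, and let $U=U_L\cdots U_1$ be an $n$-qubit circuit. We study the cost
$$C(\rho)=\mathrm{Tr}[U\rho U^\dagger O],\tag{1}$$
where $O$ is a Pauli string. The input $\rho$ may be a data state, or the output of an earlier trainable part of the ansatz.

**Definition 1 (Resolving the cost).** A protocol *resolves the cost* on a set of inputs if it returns the sign of $C(\rho)$, with probability at least $2/3$, for each $\rho$ in the set with $|C(\rho)|\ge 1/2$.

Any estimator with additive error below $1/2$ performs this task. Our main lower bounds hold already on the set of highly mixed inputs
$$\mathcal S=\{\rho:\mathrm{Tr}[\rho^2]\le 9/d\},$$
and therefore on any larger set.

### 2.2 Effect of noise on the cost

A single-qubit channel $\mathcal N$ acts on every qubit after every layer. The noisy circuit is
$$\Phi=\mathcal N^{\otimes n}\circ\mathcal U_L\circ\cdots\circ\mathcal N^{\otimes n}\circ\mathcal U_1 ,\tag{2}$$
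where $\mathcal U_t$ is conjugation by $U_t$. Let $s_1,\dots,s_4$ be the singular values of the Pauli transfer matrix of $\mathcal N$. We define
$$\kappa=-\tfrac14\ln(s_1s_2s_3s_4),\qquad z(\beta)=\tfrac14\sum_i s_i^\beta,\qquad I(r)=\sup_{\beta>0}\,[-\beta r-\ln z(\beta)].\tag{3}$$

A channel has $|\det\mathcal N|\le1$, with equality only if it is unitary [11]. We assume throughout that $\mathcal N$ is not unitary, so $\kappa\in(0,\infty]$. Three examples are:

- Depolarizing noise that shrinks the Bloch vector by $q$ has $\kappa=\frac34\ln(1/q)$.
- Dephasing that shrinks coherences by $q$ has $\kappa=\frac12\ln(1/q)$.
- Amplitude damping of strength $\gamma$ has $\kappa=\frac12\ln\frac1{1-\gamma}$.

We will use that
$$0<I(r)\le\ln4\qquad\text{for }0<r<\kappa.\tag{4}$$
For finite $\kappa$, positivity follows from $\ln z(\beta)=-\kappa\beta+O(\beta^2)$. For infinite $\kappa$ it follows from $z(0^+)\le3/4$. The upper bound holds because the adjoint $\mathcal N^*$ fixes the identity, so $\max_i s_i\ge1$.

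### 2.3 Error Mitigation Techniques

We give the protocol a noiseless *control register* of $a$ qubits, which may interact with the $n$ data qubits in every layer.

**Definition 2 (Noisy block).** A *noisy block* on a set $R$ of data qubits is a channel
$$\Psi=\mathcal N_T\circ\mathcal V_T\circ\cdots\circ\mathcal N_1\circ\mathcal V_1.\tag{5}$$
Each $\mathcal V_t$ is an arbitrary unital channel on $R$ and the control register. Each $\mathcal N_t$ applies $\mathcal N$ to some of the qubits in $R$. The block has *depth* $T$, and its *volume* $V$ is the total number of applications of $\mathcal N$. It is *full* if $V=nT$.

**Definition 3 (Protocol).** A protocol *uses $\Psi$ for $N$ runs* if it has the following form. It holds the control register and a noiseless quantum memory of any size, prepared independently of $\rho$. In each run, a fresh copy of $\rho$ and the control register pass through $\Psi$. The protocol then applies any channel to everything it holds. After the last run it measures.

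Everything that happens after $\Psi$ is free, including any further layers of the circuit. The model contains the following techniques [4].

- *Virtual Distillation* and other collective measurements need $a=0$.
- *Zero-Noise Extrapolation* and *Clifford Data Regression* with $K$ circuit variants need $a=\lceil\log_2K\rceil$. The register holds a label that selects the variant.
- *Probabilistic Error Cancellation* of Pauli noise needs $a=1$. The register accumulates the product of the quasiprobability signs.

The control register may also be used coherently, for example for parity checks.

One more parameter enters our stronger bound. Let $J_0$ be the unnormalized Choi operator of the channel $\omega\mapsto\Psi(\mathbb 1/d\otimes\omega)$, whose input is the control register. We set
$$\mu=d\cdot(\text{smallest nonzero eigenvalue of }J_0).\tag{6}$$
For unital noise, $\mu=1$ if there is no register or if it only holds a classical label. If it also holds a classical sign, then $\mu$ is the smallest nonzero probability of a sign. For Probabilistic Error Cancellation with quasiprobability norm $\Gamma>1$, this gives $\mu=(1-1/\Gamma)/2$.

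#### 2.3.1 Previous results on sampling overhead

The main theorem of Ref. [1] concerns Pauli noise whose three nontrivial eigenvalues have modulus at most $q<1$. Let $\sigma$ be the output of a depth-$L$ circuit. The theorem places every quantity
$$E=\mathrm{Tr}\big[X\,(\sigma^{\otimes M}\otimes|0\rangle\langle0|^{\otimes k})\big]\tag{7}$$
within $O(\|X\|_\infty M\sqrt n\,q^{L/(2\ln2)})$ of the value $F$ that it takes at $\sigma=\mathbb 1/d$.

Takagi et al. [5,6] extended this to nonlinear protocols, with $N=\Omega(q^{-2L}/n)$ for depolarizing noise. The sharp entropy inequality for that noise was obtained recently [12]. No bound that covers all circuits, inputs and observables at once can have a volume exponent, since an idle qubit loses its signal only as $q^L$.

Two works obtain volume exponents. Quek et al. [8] construct circuits with all-to-all connectivity that need $q^{-\Omega(nL)}$ runs under depolarizing noise. Their lattice constructions need superpolynomially many runs from depth $\tilde O(\log^{2/D}n)$. They also treat non-unital noise when each layer is a global unitary 2-design.

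Tsubouchi, Sagawa and Yoshioka [7] consider unbiased estimators, again with global 2-design layers. Their average cost is $e^{2\kappa nL}$ to leading order in the error rate. They observe numerically that the singular values of local circuits approach the same geometric mean, and they leave biased estimators open. Filippov et al. [10] show that tensor-network mitigation attains this overhead for weak Pauli noise.

The constant $\kappa$ and the idea of examining singular values thus come from Ref. [7]. The reduction from mitigation to state discrimination comes from Refs. [5,6,8]. In a different direction, Ref. [13] shows that efficient mitigation implies classical simulability on most inputs.

## 3 Theoretical Results

Section 3.1 makes no assumption on the gates and treats most Pauli observables. Section 3.2 fixes a local observable and treats most choices of gates.

### 3.1 Results for arbitrary circuits (volume-law sample complexity)

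**Theorem 1.** *Let $U$ be any $n$-qubit unitary, let $\Psi$ be any full noisy block of depth $L$ with $a$ control qubits, and let $0<r<\kappa$. For all but a fraction $16^{a+1}e^{-nI(r)}$ of the Pauli strings $O$, there are inputs $\rho_\pm\in\mathcal S$ with*
$$C(\rho_+)\ge\tfrac12,\qquad C(\rho_-)\le-\tfrac12,$$
*such that any protocol that uses $\Psi$ for $N$ runs and resolves the cost on $\{\rho_+,\rho_-\}$ has*
$$N\ge\max\left\{\frac{e^{rnL}}{3\cdot2^{a}},\ \frac{\mu\,e^{2rnL}}{96\cdot4^{a}}\right\}.\tag{8}$$

The theorem holds at every depth and noise strength. For depolarizing noise and $r=(\frac34-\epsilon)\ln(1/q)$, Hoeffding's lemma gives $I(r)\ge2\epsilon^2$, whatever the value of $q$. Take $n=100$, $a=0$ and $\epsilon=0.2$. Then in every circuit, more than 99% of Pauli observables need at least $q^{-1.1\,nL}/96$ runs. The bound of Ref. [6] has the exponent $2L$ where this one has $110L$.

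The proof has two steps. Horn's inequality shows that the gates cannot raise the moments of the singular values of $\Psi$ above those of the idle circuit. Hence few singular values exceed $e^{-rnL}$. We then remove the corresponding directions from $U^\dagger OU$, and take what remains as the difference of two inputs.

The hypotheses cannot be dropped. Low-weight observables of the idle circuit are cheap, so exceptions must be allowed. With $a=n$, the input can be swapped into the clean register. Finally, the block is fixed before $O$ is chosen, since otherwise its first layer could rotate $U^\dagger OU$ onto a single qubit. All later processing may depend on $O$.

The exponent $2\kappa$ is attained in every circuit.

**Proposition 1 (Matching estimator).** *Let $\kappa<r'<\infty$. There is $I'>0$, depending only on $\mathcal N$ and $r'$, with the following property. For every circuit, and for all but a fraction $144e^{-nI'}$ of Pauli strings, $\lceil48\cdot2^ne^{2r'nL}\rceil$ runs of $\Phi$ suffice to resolve the cost on $\mathcal S$.*

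**Corollary 1 (Exact exponent).** *Let $\mathcal N$ be invertible, and either unital or of full Kraus rank. Let $N^*$ be the least number of runs of $\Phi$ with which a protocol resolves the cost on $\mathcal S$. For every $\epsilon>0$, every circuit of depth $L\ge L_0(\mathcal N,\epsilon)$, and all but a fraction $e^{-\Omega(n)}$ of Pauli strings,*
$$e^{(2\kappa-\epsilon)nL}\le N^*\le e^{(2\kappa+\epsilon)nL}.\tag{9}$$

The gates therefore have no effect on the leading exponent. They only determine which observables are exceptional.

The inputs in Theorem 1 are mixed. For the noise class of Ref. [1], the volume law also holds for pure inputs arbitrarily close to any prescribed state, such as $|0\rangle^{\otimes n}$.

**Proposition 2 (Pure inputs).** *Let $\mathcal N$ be unital, with three singular values at most $q\in(0,1)$. Fix $U$, a full block $\Psi$ of depth $L$, and a pure state $|u\rangle$. For all but a fraction $3\cdot16^ae^{-n/50}$ of Pauli strings there is a state $|v\rangle\perp|u\rangle$ with the following property. For all $0<\theta\le\pi/4$, the inputs $\cos\theta|u\rangle\pm\sin\theta|v\rangle$ have costs that differ by at least $\sin2\theta$. Telling them apart with probability $2/3$ requires*
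$$N\ge2^{-n/2-a-2}\,q^{-0.18\,nL}.\tag{10}$$

In training terms, $\theta$ is a parameter with a noise-free cost derivative of at least one at $\theta=0$. Detecting a change in this parameter has a cost exponential in the volume.

**Remark 1.** Theorem 1 extends to noise that varies between locations, with $\ln z(\beta)$ replaced by its average over locations. One may also allow an arbitrary channel on the control register in each layer, such as a reset. The factor $e^{rnL}$ then becomes $2^{-aL/2}e^{rnL}$, which leaves the leading exponent unchanged for $a=o(n)$.

### 3.2 Ansatz-specific results

#### 3.2.1 Definitions

**Definition 4 (Lattice ansatz).** The qubits sit on $\{1,\dots,\ell\}^D$, with $n=\ell^D$ and $\ell\ge2$. For each direction $i$ and each parity, consider the edges $\{y,y+e_i\}$ for which $y_i$ has that parity. The layers cycle through these $2D$ matchings in a fixed order. Each edge of a layer carries an independent gate from a two-qubit unitary 2-design, for example the Haar measure.

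**Definition 5 (Gatewise protocol).** A *gatewise* protocol has $K$ settings. In a given setting, each gate is replaced by a random unital channel on the same qubits, and a random sign is attached to it. Idle qubits count as identity gates. These choices are independent between gates, and their law depends only on the setting, the location and the gate being replaced. In each run the protocol picks a setting, and it receives the noisy output and the product of the signs. All other processing is unrestricted and may depend on the whole circuit.

This class contains Virtual Distillation, extrapolation by random Pauli insertion, regression on gatewise Clifford substitutions, and Probabilistic Error Cancellation of Pauli noise. The replacement rules are fixed before the gates are drawn.

#### 3.2.2 Local observables

Put $m=\min(L^D,n)$. Up to a constant, $mL$ is the volume of the light cone of one qubit.

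**Theorem 2.** *Fix $D$ and $\mathcal N$. Let $U$ be a lattice ansatz and let $O$ be a single-qubit Pauli operator.*

*(a) There is $c>0$ such that the following holds for $K\le e^{cm}$, with probability $1-o(1)$ over the gates as $m\to\infty$. A gatewise protocol that resolves the cost on $\mathcal S$ has*
$$N\ge e^{c\,mL}.\tag{11}$$

*(b) Suppose that $\ell\to\infty$, $L/\ell\to\infty$ and $\log K=o(n)$. For every $r<\kappa$, with probability $1-o(1)$, such a protocol has*
$$N\ge\max\{e^{rnL},\ \mu\,e^{2rnL}\}.\tag{12}$$
*Here $\mu$ refers to the block formed by the first $L-4D\ell$ layers.*

*(c) If $\mathcal N$ is invertible, then $e^{O(mL)}$ runs of $\Phi$ resolve the cost on all inputs, for all gates.*

For invertible noise, the typical sample complexity is therefore $\exp[\Theta(L\min(L^D,n))]$. It is superpolynomial exactly when
$$L=\omega\big((\log n)^{1/(D+1)}\big).$$
This depth is smaller than that of the worst-case lattice constructions of Ref. [8]. The result applies to typical gates, and it includes dephasing and amplitude damping. For unital noise, part (b) gives the exponent of Ref. [7] for nearest-neighbor circuits and biased estimators.

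#### 3.2.3 Cost concentration for all inputs

So far the hard inputs depend on the circuit. For Clifford gates we can bound all inputs at once, in the form used in Ref. [1].

**Theorem 3.** *Let $\mathcal N$ be a Pauli channel and let $0<r<\kappa$. Draw the gates of the lattice ansatz uniformly from the two-qubit Clifford group. There is a constant $c_0$ such that, for large $n$ and $L\ge c_0n$, with probability at least $1-2^{-n}$,*
$$\|\Phi(\rho)-\mathbb 1/d\|_1\le e^{-rnL}\qquad\text{for all }\rho.\tag{13}$$
*In that event, with $\sigma=\Phi(\rho)$, every quantity of the form (7) obeys*
$$|E-F|\le\|X\|_\infty M\,e^{-rnL},\tag{14}$$
*and telling $\sigma$ from $\mathbb 1/d$ with probability $2/3$ takes at least $e^{2rnL}/3$ copies. These bounds survive the insertion of any Pauli gates or additional Pauli noise.*

*Conversely, for every circuit, every invertible $\mathcal N$ and every fixed state $\tau$, some input satisfies*
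$$\|\Phi(\rho)-\tau\|_1\ge e^{-\kappa nL/(1-4^{-n})}.\tag{15}$$

Thus $\kappa$ is the largest possible rate of cost concentration per noise location. Typical Clifford circuits reach it even on a line.

## 4 Discussion

Ref. [1] showed that mitigation cannot remove the exponential cost of a noise-induced barren plateau. We have found that the exponent is generically larger by a factor of the circuit width. At linear depth, the requirement rises from $e^{\Omega(n)}$ to $e^{\Omega(n^2)}$ runs. Bias, collective measurements, adaptivity and a sublinear number of clean qubits do not change this scaling.

The mechanism differs from cost concentration. A noisy output can retain signals of size $e^{-O(L)}$, and with non-unital noise it can retain information for exponentially long [15]. Such signals occupy too few directions to determine a generic observable. Efficient mitigation must therefore exploit structure, such as a restricted family of inputs or an observable that stays local [16].

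Our results have three limitations.

1. Theorems 1 and 2 concern unknown inputs, and we do not show that the hard inputs can be prepared efficiently. For one known input, no unconditional sample bound is possible, because the cost can be computed classically. That version of the question in Ref. [9] remains open.
2. Theorem 3 covers all inputs, but it needs linear depth. It does not replace the shallow all-to-all construction of Ref. [8].
3. For zero-temperature amplitude damping, and for general coherent control, $\mu$ may be very small. In those cases we locate the exponent on $\mathcal S$ only between $\kappa$ and $2\kappa$.

## A Road map of appendices

Appendix B fixes notation and quotes two known inequalities. Appendix C proves the lemmas. Appendices D and E prove the results of Sections 3.1 and 3.2, respectively.

## B Preliminaries

We write $\|\cdot\|_p$ for unnormalized Schatten norms. The Hermitian operators on a set $R$ of qubits form a real Hilbert space $\mathrm{Herm}(R)$ under the trace inner product. Singular values and singular vectors of channels refer to this space. Orthogonality relations and norm bounds extend to its complexification. We write $A=U^\dagger OU$, so that $C(\rho)=\mathrm{Tr}[\rho A]$ and $\|A\|_2^2=d$.

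**Horn's inequality** [17]. Order singular values decreasingly. For square matrices $X_t$ and every $p>0$,
$$\sum_j s_j(X_1\cdots X_k)^p\le\sum_j\prod_t s_j(X_t)^p.\tag{16}$$

**Chain rule** [18]. For states with $\mathrm{supp}\,\omega\subseteq\mathrm{supp}\,\omega'$, let $Q(\omega\|\omega')=\mathrm{Tr}[\omega\,\omega'^{-1}\omega]$, with the inverse taken on the support. Its logarithm is the geometric Rényi divergence of order two. Let $\mathcal E_\pm$ be channels with unnormalized Choi operators $J_\pm$, where $\mathrm{supp}\,J_+\subseteq\mathrm{supp}\,J_-$. Then
$$Q\big((\mathcal E_+\otimes\mathrm{id})(\omega)\,\big\|\,(\mathcal E_-\otimes\mathrm{id})(\omega')\big)\le\big\|\mathrm{Tr}_{\rm out}[J_+J_-^{-1}J_+]\big\|_\infty\,Q(\omega\|\omega').\tag{17}$$
In particular, $Q$ does not increase when one channel is applied to both states.

Suppose that a measurement identifies each of two states with probability at least $2/3$. Its outcome distributions are then at $\ell_1$ distance at least $2/3$. For distributions, $Q-1$ is the $\chi^2$ divergence, which is at least the square of that distance. Hence the two states satisfy
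$$\|\omega-\omega'\|_1\ge\tfrac23,\qquad \ln Q(\omega\|\omega')\ge\ln\tfrac{13}{9}>\tfrac13.\tag{18}$$

## C Useful Lemmas

### C.1 Singular values of a noisy block

In Sections C.1 and C.2, $\Psi$ is a noisy block on $R$ with depth $T$ and volume $V$. We put $w=V/T\le|R|$ and fix $0<r<\kappa$.

**Lemma 1.** *At most a fraction $e^{-wI(r)}$ of the singular values of $\Psi$ exceed $e^{-rV}$.*

*Proof.* For a unital channel, the Kadison–Schwarz inequality gives
$$\|\mathcal V(X)\|_2^2\le\mathrm{Tr}[\mathcal V(X^\dagger X)]=\|X\|_2^2 .$$
So all singular values of $\mathcal V_t$ are at most one.

Let $\langle\cdot\rangle_j$ denote the average over the index $j$. If $\mathcal N_t$ contains $V_t$ copies of $\mathcal N$, then $\langle s_j(\mathcal N_t)^\beta\rangle_j=z(\beta)^{V_t}$. We apply Eq. (16) with $p=\beta/T$, followed by Hölder's inequality:
$$\big\langle s_j(\Psi)^{\beta/T}\big\rangle_j\le\Big\langle\prod_t s_j(\mathcal N_t)^{\beta/T}\Big\rangle_j\le\prod_t\big\langle s_j(\mathcal N_t)^{\beta}\big\rangle_j^{1/T}=z(\beta)^{w}.\tag{19}$$
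By Markov's inequality, the fraction in question is at most $(z(\beta)e^{\beta r})^w$. Optimizing over $\beta$ proves the claim. ∎

**Lemma 2.** *There is a subspace $W=W_R\otimes\mathrm{Herm}(R^c)$ of operators on the data qubits, with $\mathbb 1\in W$ and*
$$\frac{\dim W}{4^n}\le\phi:=2\cdot16^ae^{-wI(r)},\tag{20}$$
*that has the following property. For every Hermitian $H\perp W$, and every operator $X$ on the control register and a reference system,*
$$\|(\Psi\otimes\mathrm{id})(H\otimes X)\|_2\le e^{-rV}\|H\|_2\|X\|_2.\tag{21}$$

*Proof.* Let $W_0$ be the span of the right singular vectors of $\Psi$ with singular value above $e^{-rV}$. By Lemma 1, $\dim W_0\le4^{|R|+a}e^{-wI(r)}$.

Expand each vector of a basis of $W_0$ as $\sum_PY_P\otimes P$, where $P$ runs over the $4^a$ Pauli strings of the control register. Let $W_R$ be the span of $\mathbb 1$ and all the operators $Y_P$. Then
$$\dim W_R\le1+16^a4^{|R|}e^{-wI(r)}.$$
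By Eq. (4) and $w\le|R|$, the second term is at least one. This gives Eq. (20).

If $H\perp W$, then $H\otimes X$ is orthogonal to $W_0$ tensored with all operators on $R^c$ and the reference. On that orthogonal complement, $\Psi\otimes\mathrm{id}$ has norm at most $e^{-rV}$. ∎

### C.2 Inputs that cannot be distinguished

**Lemma 3.** *Let $\rho_\pm$ be states with $\rho_+-\rho_-\perp W$, and put*
$$\delta=2^{n/2+a}e^{-rV}\|\rho_+-\rho_-\|_2 .$$
*A protocol that uses $\Psi$ for $N$ runs and identifies each state with probability at least $2/3$ has $N\ge2/(3\delta)$. If $\rho_-\ge\mathbb 1/(8d)$, then also $N\ge\mu/(24\delta^2)$.*

*Proof.* The protocol makes $N$ adaptive calls to one of the two channels $\mathcal E_\pm(\omega)=\Psi(\rho_\pm\otimes\omega)$.

Their diamond distance is attained on a pure state of the control register and an $a$-qubit reference. The output space then has dimension $2^{n+2a}$. Cauchy–Schwarz and Eq. (21) give $\|\mathcal E_+-\mathcal E_-\|_\diamond\le\delta$. Replacing the calls one at a time, we see that the two final states are within $N\delta$ in trace norm. Equation (18) gives the first claim.

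For the second claim, let $\Delta=J_+-J_-$. The unnormalized maximally entangled projector has 2-norm $2^a$, so Eq. (21) gives $\|\Delta\|_2\le\delta/\sqrt d$. Complete positivity gives $J_\pm\le dJ_0$ and $J_-\ge J_0/8$. Hence $\mathrm{supp}\,J_+\subseteq\mathrm{supp}\,J_-=\mathrm{supp}\,J_0$, and $\|J_-^{-1}\|_\infty\le8d/\mu$.

Since $\mathrm{Tr}_{\rm out}J_-=\mathbb 1$ and $\mathrm{Tr}_{\rm out}\Delta=0$,
$$\mathrm{Tr}_{\rm out}[J_+J_-^{-1}J_+]=\mathbb 1+\mathrm{Tr}_{\rm out}[\Delta J_-^{-1}\Delta].$$
The last term is positive and has trace at most $8\delta^2/\mu$. By Eq. (17), the final states have $\ln Q\le8N\delta^2/\mu$. Equation (18) completes the proof. ∎

Let $\Pi$ be the orthogonal projection onto $W$, and define $\xi=\|\Pi A\|_2^2/d$.

**Lemma 4.** *If $\xi\le1/8$, there are $\rho_\pm\in\mathcal S$ with $\pm C(\rho_\pm)\ge1/2$ on which resolving the cost requires*
$$N\ge\max\left\{\frac{e^{rV}}{3\cdot2^a},\ \frac{\mu\,e^{2rV}}{96\cdot4^a}\right\}.\tag{22}$$

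*Proof.* Let $H=A-\Pi A$. It is traceless because $\mathbb 1\in W$. Moreover,
$$\mathrm{Tr}[AH]=\|H\|_2^2=d(1-\xi),\qquad\|H\|_1\le\sqrt d\,\|H\|_2\le d.$$
Define
$$\rho_\pm=\frac7{8d}\big(|H|\pm H\big)+\Big(1-\frac{7\|H\|_1}{8d}\Big)\frac{\mathbb 1}d.\tag{23}$$
These operators have unit trace and satisfy $\rho_\pm\ge\mathbb 1/(8d)$. The triangle inequality gives $\|\rho_\pm\|_2\le3/\sqrt d$, so they lie in $\mathcal S$.

Their difference $7H/(4d)$ is orthogonal to $W$ and has 2-norm at most $2/\sqrt d$. Their costs satisfy
$$C(\rho_+)-C(\rho_-)=\tfrac74(1-\xi)>\tfrac32 .$$
Both costs lie in $[-1,1]$, so $\pm C(\rho_\pm)\ge1/2$. Now apply Lemma 3 with $\delta\le2^{a+1}e^{-rV}$. ∎

### C.3 Averages over two-qubit 2-designs

The following description of second moments is standard [19,20]. The statements hold for any cyclic order of the matchings, and so in both time directions.

Let $G$ be a product of $t$ consecutive layers of the lattice ansatz, and let $P_0$ be a Pauli string. Then
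$$\mathbb E\big[(G^\dagger P_0G)^{\otimes2}\big]=\sum_Pp_t(P)\,P^{\otimes2},\tag{24}$$
where $p_t$ is the law of a Markov chain started at $P_0$. At each gate, the chain keeps the pair $\mathbb 1\otimes\mathbb 1$ and replaces any other pair by a uniformly random one of the 15 nonidentity pairs. For $t\ge2D$ every site has met a gate, so $p_t$ depends on $P_0$ only through its support.

Let $\nu_S$ be the uniform law on the $4^{|S|}$ strings supported inside $S$. A gate with both sites in $S$, or with neither, preserves $\nu_S$. Call a gate *straddling* if exactly one of its sites is in $S$. Such a gate outputs the identity pair with probability $1/4$, and each other pair with probability $1/20$. It therefore maps $\nu_S$ to
$$\tfrac45\,\nu_{S\cup\text{gate}}+\tfrac15\,\nu_{S\setminus\text{gate}}.$$
So the chain started from $\nu_{S_0}$ has law $\mathbb E\,\nu_{S_t}$. Here $S_t$ is a random set in which each straddling gate adds its missing site with probability $4/5$, and otherwise removes its present site.

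This is a biased voter model, and the next proof uses the duality method for such models [21]. We write $B(x,k)$ for the lattice sites within sup-distance $k$ of $x$.

**Lemma 5.** *There is a sequence $\epsilon_t\to0$, depending only on $D$, such that for $S_0=\{x\}$ and all $y\in B(x,t/(4D))$,*
$$\Pr[\,y\notin S_t,\ S_t\ne\emptyset\,]\le\epsilon_t.\tag{25}$$

*Proof.* We realize $S_t$ by marking the gates independently. With probability $3/5$ a gate is marked *merge*, and both its sites become occupied if either was. Otherwise one of its two sites is chosen uniformly, and both sites *copy* the state of that site. Fix integers $k$ and $j$, and put $u=2Dk$.

*Step 1: a surviving set fills a ball.* Divide the first $ju$ layers into $j$ windows of length $u$. If the set is nonempty at the start of a window, select an occupied site $x_0$ by a fixed rule. Call the window successful if all its gates that touch $B(x_0,k)$ are marked merge. Given the past, this has probability at least $\pi_k=(3/5)^{u(2k+1)^D}$.

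In a successful window, no site of $B(x_0,k)$ is vacated. Each period of $2D$ layers allows one step in every coordinate, so the occupied ball around $x_0$ grows in radius by one per period. The window therefore ends with $B(x_0,k)$ occupied.

For $t\ge ju$, the probability that $S_t\neq\emptyset$ and no window succeeds is at most $(1-\pi_k)^j$. Condition on the history up to the end $t_0\le ju$ of the first successful window. Its center satisfies $\|x_0-x\|_\infty\le ju$, and the later marks are still independent.

*Step 2: tracing $y$ back to the ball.* Move a walker backwards in time from $y$ at time $t$ to time $t_0$. At a copy gate it moves to the copied site. At a merge gate it moves to the site nearer to $x_0$. If there is no gate it stays. If the walker ends in $S_{t_0}$, then $y\in S_t$.

Fix a direction $i$. The walker's $i$th coordinate changes only in layers of that direction, and these alternate in parity. At the $h$th such layer the coordinate lies in a pair of consecutive integers. Let $g_h$ be the distance from this pair to the $i$th coordinate of $x_0$.

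The walker leaves through the nearer end of the pair with probability $4/5$. If the pair sticks out of the lattice, it does so with probability one. In either case $g_{h+1}=\max(g_h-1,0)$. If it leaves through the other end, then $g_{h+1}=g_h+1$. Therefore
$$\mathbb E[2^{g_{h+1}}\mid g_h]\le\tfrac45\,2^{g_h}+\tfrac25.$$
We have $g_1\le t/(4D)+ju$, and the walker meets at least $(t-ju)/D-2$ layers of direction $i$. At the last of them,
$$\mathbb E[2^{g_h}]\le(4/5)^{(t-ju)/D-3}\,2^{t/(4D)+ju}+2.$$
The right-hand side tends to $2$ as $t\to\infty$, because $\frac45\,2^{1/4}<1$. The final distance in direction $i$ exceeds $k$ only if $g_h\ge k$.

Let $\epsilon_t$ be the supremum of the probability in Eq. (25) over all lattices, layer orders and admissible sites. Markov's inequality and a union bound over directions give
$$\limsup_{t\to\infty}\epsilon_t\le(1-\pi_k)^j+2D\,2^{-k}.$$
Let $j\to\infty$, and then $k\to\infty$. ∎

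**Lemma 6.** *Let $b=24Dn$. From any nonidentity string $P_0$, we have $p_b(P)\le3\cdot4^{-n}$ for all $P$.*

*Proof.* A straddling gate multiplies $2^{-|S|}$ by $\frac45\cdot\frac12+\frac15\cdot2=\frac45$ on average. Let $\chi_t$ count the straddling gates up to time $t$. Then $2^{-|S_t|}(5/4)^{\chi_t}$ is a martingale whose initial value is at most one.

Suppose that $S_b$ is neither empty nor the whole lattice. Then each of the $12n$ periods contains a straddling gate, since the lattice is connected and each edge occurs in every period. This event therefore has probability at most $2^n(4/5)^{12n}$, for any $S_0$. Outside it, $\nu_{S_b}$ is constant on nonidentity strings.

We may start the chain from the uniform law on strings with the same support as $P_0$. On each site of the support this law equals $\frac43(\text{uniform})-\frac13(\text{identity})$. It is thus a combination of laws $\nu_S$ whose coefficients have absolute sum at most $(5/3)^n$. For nonidentity $P$ and $P'$ we obtain
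$$|p_b(P)-p_b(P')|\le\big[\tfrac{10}3(4/5)^{12}\big]^n\le4^{-n}.$$
Hence $p_b(P)\le(4^n-1)^{-1}+4^{-n}\le3\cdot4^{-n}$. The identity string is never reached. ∎

## D Volume-law sample complexity

**Proof of Theorem 1.** The block has $w=n$ and $V=nL$. As $O$ ranges over all Pauli strings, the operators $U^\dagger OU/\sqrt d$ form an orthonormal basis. The average of $\xi$ is therefore $\dim W/4^n\le\phi$. By Markov's inequality, $\xi>1/8$ for at most a fraction $8\phi=16^{a+1}e^{-nI(r)}$ of the strings. Lemma 4 applies to all others. ∎

**Proof of Remark 1.** For varying noise, the right-hand side of Eq. (19) becomes the product of $z(\beta)^{1/T}$ over all locations. For a channel $\mathcal E$ on $a$ qubits, Kadison–Schwarz gives
$$\|\mathcal E^*(X)\|_2^2\le\mathrm{Tr}[\mathcal E(\mathbb 1)X^\dagger X]\le2^a\|X\|_2^2.$$
One such channel per layer thus multiplies the threshold $e^{-rV}$ in Lemma 1 by $2^{aT/2}$. The remaining steps are unchanged. ∎

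**Proof of Proposition 1.** The map $\Phi^{-1}$ is a product of orthogonal maps and $L$ copies of $(\mathcal N^{-1})^{\otimes n}$. Apply the computation (19) to it. The fraction of singular values of $\Phi$ below $e^{-r'nL}$ is then at most $(z(-\beta)e^{-\beta r'})^n$. Since $\ln z(-\beta)=\kappa\beta+O(\beta^2)$, a small $\beta>0$ makes this equal to $e^{-nI'}$ with $I'>0$.

Let $\Pi'$ project onto the corresponding right singular vectors. As in the proof of Theorem 1, $\|\Pi'A\|_2^2\le d/144$ for all but a fraction $144e^{-nI'}$ of the strings. For these strings, measure
$$Y=(\Phi^*)^{-1}(A-\Pi'A)$$
on each output and take the sample mean.

For $\rho\in\mathcal S$, the bias is $|\mathrm{Tr}[\rho\,\Pi'A]|\le\|\rho\|_2\|\Pi'A\|_2\le1/4$. The variance of one run is at most $\|Y\|_2^2\le de^{2r'nL}$. By Chebyshev's inequality, the stated number of runs makes the statistical error smaller than $1/4$ with probability at least $2/3$. ∎

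**Proof of Corollary 1.** Take $\Psi=\Phi$ and $a=0$. For unital noise, $\mu=1$.

For noise of full Kraus rank there is $c>0$ such that $\mathcal N-c\mathcal R$ is completely positive, where $\mathcal R$ is the completely depolarizing channel. Then $\mathcal N^{\otimes n}-c^n\mathcal R^{\otimes n}$ is completely positive. The last noise layer therefore ensures $\mu\ge c^n$.

Apply Theorem 1 and Proposition 1 with $r$ and $r'$ within $\epsilon/4$ of $\kappa$. The prefactors are $e^{O(n)}$, and they are absorbed once $L\ge L_0$. ∎

**Proof of Proposition 2.** Take $r=0.18\ln(1/q)$, and choose $\beta$ with $q^\beta=1/12$. Then $z(\beta)\le5/16$, so
$$I(r)\ge\ln\tfrac{16}5-0.18\ln12>\ln2+\tfrac1{50}.$$

Let $\mathcal K$ be the complex span of $\{X|u\rangle:X\in W\}$. It contains $|u\rangle$ and has dimension at most $\phi4^n$. The average of $A|u\rangle\langle u|A$ over Pauli strings is $\mathbb 1/d$. Hence the squared norm of the projection of $A|u\rangle$ onto $\mathcal K$ has mean at most $\phi2^n$. It exceeds $3/4$ for at most a fraction $\frac43\phi2^n\le3\cdot16^ae^{-n/50}$ of the strings.

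For every other string, let $|v\rangle$ be the normalized projection of $A|u\rangle$ onto $\mathcal K^\perp$. Then $\langle v|A|u\rangle\ge1/2$. The two input states differ by
$$\sin2\theta\,\big(|u\rangle\langle v|+|v\rangle\langle u|\big).$$
This operator is orthogonal to $W$ and has 2-norm at most $\sqrt2$. The costs differ by $2\sin2\theta\,\langle v|A|u\rangle\ge\sin2\theta$. The first bound of Lemma 3 gives Eq. (10). ∎

## E Ansatz-specific results

### E.1 Local observables

**Proof of Theorem 2.** Consider any set of gates and noise locations that contains its own causal past. A gatewise protocol uses the noisy block formed by this set. The control register holds the setting and the product of the signs inside the block, so $2^a\le4K$. The rest of each run belongs to the free processing of Definition 3.

Let $x$ be the site of $O$. We take the block inside the first $T$ layers, and write $U=GU_0$. Here $U_0$ contains those $T$ layers, and $G$ contains the remaining $t=L-T$.

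*(a) Choice of the block.* There are two cases.

- If $L\ge8D\ell$, let $T=\lfloor L/2\rfloor$. Take the full block of the first $T$ layers, and let $\Omega$ be the whole lattice. Then $w=n$.
- If $L<8D\ell$, let $T=\lfloor L/(24D)\rfloor\le\ell/3$. Take the noise locations on $B(x,T)$ in the first $T$ layers, together with their causal past. This is a block on $R=B(x,2T)$ with $w\ge T^D$. Let $\Omega=B(x,3T)$.

In both cases, for large $m$ and some $c_1>0$ depending only on $D$,
$$\Omega\subseteq B(x,t/(4D)),\qquad|\Omega|\le7^Dw,\qquad w\ge c_1m,\qquad T\ge c_1L.\tag{26}$$

*The overlap $\xi$.* Fix $r\in(0,\kappa)$, take $W$ from Lemma 2, and condition on the first $T$ layers. Then $W$ is fixed, and $G$ is independent of it.

The gates of $U_0$ outside the forward light cone of $R$ can be applied first, and they preserve $W$. The other gates act inside $\Omega$. Thus
$$U_0WU_0^\dagger=W_\Omega\otimes\mathrm{Herm}(\Omega^c)$$
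for some subspace $W_\Omega$. Let $\tilde\Pi$ be the projection onto this space, and put $f(P)=\|\tilde\Pi P\|_2^2/d$. The function $f$ takes values in $[0,1]$ and depends only on the restriction of $P$ to $\Omega$. Its uniform average is at most $\phi$.

We have $\xi=\|\tilde\Pi(G^\dagger OG)\|_2^2/d$. By Eq. (24), $\mathbb E\,\xi=\sum_Pp_t(P)f(P)$. The chain may be started from $\frac43\nu_{\{x\}}-\frac13\nu_\emptyset$, and it never reaches the identity. So, with $S_0=\{x\}$,
$$p_t(P)\le\tfrac43\,\mathbb E\big[\nu_{S_t}(P)\,\mathbf 1_{S_t\ne\emptyset}\big].$$

The marginal of $\nu_S$ on $\Omega$ is at most $4^{|\Omega\setminus S|}$ times the uniform law. Hence
$$\sum_P\nu_S(P)f(P)\le\min\{1,\,4^{|\Omega\setminus S|}\phi\}.$$
Let $\eta=I(r)/(2\cdot7^D\ln4)$. By Lemma 5 and Markov's inequality, the event that $S_t\ne\emptyset$ and $|\Omega\setminus S_t|>\eta|\Omega|$ has probability at most $\epsilon_t/\eta$. Using $|\Omega|\le7^Dw$, we obtain
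$$\mathbb E\,\xi\le\tfrac43\Big(4^{\eta|\Omega|}\phi+\frac{\epsilon_t}\eta\Big)\le\tfrac43\Big(512\,K^4e^{-wI(r)/2}+\frac{\epsilon_t}\eta\Big).\tag{27}$$

If $K\le e^{cm}$ with $c\le c_1I(r)/16$, the right-hand side tends to zero. Thus $\xi\le1/8$ with probability $1-o(1)$. Lemma 4 and Eq. (26) then give
$$N\ge\frac{e^{rwT}}{12K}\ge\tfrac1{12}\exp\big(rc_1^2mL-cm\big).$$
This is at least $e^{cmL}$ for a small enough $c$ and large $m$.

*(b)* Choose $r_1\in(r,\kappa)$ with $r_1>0$. Put $t=4D\ell$, take the full block of the first $T=L-t$ layers, and let $\Omega$ be the whole lattice. Equation (27) holds with $w=n$ and $r_1$ in place of $r$. Its right-hand side tends to zero because $\log K=o(n)$. Lemma 4 now applies with $V=(1-o(1))nL$. The gap between $r_1$ and $r$ absorbs the prefactors.

*(c)* Measure $Y=(\Phi^*)^{-1}(A)$ on each output. Its mean is exactly $C(\rho)$. The operator $Y$ arises from $A$ by applying $\mathcal U_1,\dots,\mathcal U_L$ in turn, each followed by $((\mathcal N^*)^{-1})^{\otimes n}$.

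The map $(\mathcal N^*)^{-1}$ fixes the identity, and $A$ is supported in $B(x,L)$. So only locations in $B(x,2L)$ act nontrivially, and there are at most $5^DmL$ of them. Each multiplies the operator norm by at most the completely bounded norm of $(\mathcal N^*)^{-1}$, which is a constant. Hence $\|Y\|_\infty\le e^{O(mL)}$, and Chebyshev's inequality finishes the proof. ∎

### E.2 Cost concentration for all inputs

**Proof of Theorem 3.** We use a union bound over Pauli strings, as in the analysis of random Clifford codes [22].

A Clifford circuit carries a nonidentity string $P_0$ through strings $P_1,\dots,P_L$, up to signs. These follow the Markov chain of Section C.3. Let $\lambda(P)\in[0,1]$ be the modulus of the eigenvalue of $\mathcal N^{\otimes n}$ on $P$. The total damping of $P_0$ is $\Lambda=\prod_{t=1}^L\lambda(P_t)$. The uniform average of $\lambda(P)^\beta$ is $z(\beta)^n$.

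Take $b=24Dn$ and $k=\lfloor L/b\rfloor-1$. For each $i\in\{1,\dots,b\}$, Lemma 6 and the Markov property give
$$\mathbb E\prod_{j=1}^k\lambda(P_{i+jb})^\beta\le\big(3z(\beta)^n\big)^k.$$
We drop the remaining factors of $\Lambda$ and apply Hölder's inequality to the $b$ residue classes. This gives $\mathbb E[\Lambda^{\beta/b}]\le(3z(\beta)^n)^k$. For $r_1\in(r,\kappa)$, Markov's inequality and optimization over $\beta$ yield
$$\Pr\big[\Lambda>e^{-r_1nkb}\big]\le\big(3e^{-nI(r_1)}\big)^k.\tag{28}$$

For large $n$, we have $3e^{-nI(r_1)}\le e^{-nI(r_1)/2}$. Choose $c_0$ so large that $L\ge c_0n$ implies both
$$k\ge\frac{2\ln8}{I(r_1)}\qquad\text{and}\qquad r_1kb\ge rL+\tfrac12\ln2.$$
This is possible because $kb\ge L-2b$. A union bound over the $4^n-1$ strings shows that, with probability at least $1-2^{-n}$, all of them have $\Lambda\le2^{-n/2}e^{-rnL}$.

The channel $\Phi$ sends distinct strings to multiples of distinct strings. In the event above, every input therefore satisfies
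$$d\,\|\Phi(\rho)-\mathbb 1/d\|_2^2\le e^{-2rnL}.\tag{29}$$
Cauchy–Schwarz gives Eq. (13). Replacing the $M$ copies of $\sigma$ one at a time gives Eq. (14). The left-hand side of Eq. (29) equals $Q(\sigma\|\mathbb 1/d)-1$, and $Q$ is multiplicative under tensor products. So Eq. (18) gives the bound on the number of copies. Pauli gates and Pauli noise leave the strings $P_t$ unchanged and cannot increase $\Lambda$.

For the converse, note that $|\det\Phi|=e^{-\kappa nL4^n}$ for all gates. Since $\Phi$ preserves the trace, its restriction to traceless Hermitian operators has the same determinant. That restriction acts on a space of dimension $4^n-1$, so its spectral radius is at least
$$\varrho=e^{-\kappa nL/(1-4^{-n})}.$$
Every induced norm is at least the spectral radius. Hence some traceless Hermitian $H$ with $\|H\|_1=2$ has $\|\Phi(H)\|_1\ge2\varrho$. Write $H=\rho-\rho'$ for two states. By the triangle inequality, one of $\Phi(\rho)$ and $\Phi(\rho')$ is at distance at least $\varrho$ from $\tau$. ∎
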